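# One point per cell: a short proof of the Osting–Reeb theorem on Dirichlet partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osting and Reeb proved that the Dirichlet energies of a random geometric graph Γ-converge to a weighted Dirichlet integral, with compactness, for maps that take values in the coordinate axes and vanish outside a given domain. We give a short, self-contained proof. We cut the domain into small cells and replace a map, on each cell, by its value at one random point of that cell. This preserves both constraints. A single expectation then compares the discrete and continuum energies in both directions. The proof uses no scalar Γ-convergence theorem, no matching theorem or transport map, and no density or diagonal argument. It works unchanged for every closed target set containing the origin.

## 1. Statement and previous work

### 1.1 Setting

Let $U,\Omega\subset\mathbb R^d$, $d\ge2$, be bounded Lipschitz domains with $\overline U\subset\Omega$. Let $\nu=\rho\,dx$ be a probability measure on $\Omega$, with $\rho$ continuous and $0<m\le\rho\le M$. Let $x_1,x_2,\dots$ be independent with law $\nu$, and put $\nu_n=\frac1n\sum_{i\le n}\delta_{x_i}$.

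The kernel profile $\eta:[0,\infty)\to[0,\infty)$ is nonincreasing, is positive and continuous at $0$, and satisfies
$$\sigma:=\int_{\mathbb R^d}\eta(|z|)\,z_1^2\,dz<\infty .$$

Let $\Sigma\subset\mathbb R^k$ be closed, with $0\in\Sigma$. Dirichlet $k$-partitions correspond to $\Sigma=\Sigma_k$, the union of the coordinate axes. Let $\mathcal A$ be the set of Borel maps $\mathbb R^d\to\Sigma$ that vanish outside $U$. A map that satisfies these constraints almost everywhere has a representative in $\mathcal A$: set it to $0$ on the exceptional set. All function spaces below consist of $\mathbb R^k$-valued maps.

The space $TL^2$ of [GS16] consists of pairs $(\alpha,f)$, where $\alpha$ is a probability measure on $\Omega$ and $f\in L^2(\alpha)$. Its metric is given by
$$\mathsf d\big((\alpha,f),(\beta,g)\big)^2=\inf_\pi\int\big(|x-y|^2+|f(x)-g(y)|^2\big)\,d\pi(x,y),$$
where $\pi$ runs over the couplings of $\alpha$ and $\beta$. Write $\|\cdot\|_\alpha$ for the norm of $L^2(\alpha)$. The diagonal coupling and the triangle inequality in $L^2(\pi)$ give
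$$\mathsf d\big((\alpha,f),(\alpha,g)\big)\le\|f-g\|_\alpha,\qquad \big|\|f\|_\alpha-\|g\|_\beta\big|\le \mathsf d\big((\alpha,f),(\beta,g)\big).\tag{1}$$

Given bandwidths $\varepsilon_n>0$, define
$$E_n(u)=\frac1{n^2\varepsilon_n^{d+2}}\sum_{i,j=1}^n\eta\Big(\frac{|x_i-x_j|}{\varepsilon_n}\Big)|u(x_i)-u(x_j)|^2,\qquad E(u)=\int_U|\nabla u|^2\rho^2\,dx .$$
We regard $E_n$ as a functional on the pairs $(\nu_n,u)$ with $u\in\mathcal A$, and $E$ as a functional on the pairs $(\nu,u)$ with $u\in\mathcal A\cap H^1_0(U)$. Both are $+\infty$ on the rest of $TL^2$.

**Theorem.** *Suppose that $\varepsilon_n\to0$ and $n\varepsilon_n^d/\log n\to\infty$. With probability one, the following hold.*

**(a)** *Let $u_n\in\mathcal A$ be given for infinitely many $n$, with $\|u_n\|_{\nu_n}$ and $E_n(u_n)$ bounded. Then there is $u\in\mathcal A\cap H^1_0(U)$ such that, along a subsequence,*
$$(\nu_n,u_n)\to(\nu,u)\ \text{ in }TL^2\qquad\text{and}\qquad \sigma E(u)\le\liminf E_n(u_n).$$

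**(b)** *For every $u\in\mathcal A\cap H^1_0(U)$ there are $u_n\in\mathcal A$ such that*
$$(\nu_n,u_n)\to(\nu,u)\ \text{ in }TL^2\qquad\text{and}\qquad \limsup E_n(u_n)\le\sigma E(u).$$

*Consequently $E_n$ Γ-converges to $\sigma E$ in $TL^2$, and every sequence of bounded norm and bounded energy is precompact in $TL^2$.*

For $\Sigma=\Sigma_k$ this contains the main theorem of Osting and Reeb [OR, Theorem 1]. Their hypothesis on $\varepsilon_n$ is the same when $d\ge3$. When $d=2$ it is the stronger condition $n\varepsilon_n^2/(\log n)^{3/2}\to\infty$.

### 1.2 Known proofs

The proof in [OR] is a reduction to the scalar Γ-convergence and compactness theorem of García Trillos and Slepčev [GS18]. That theorem rests on two further results. One is the $\infty$-transport estimate for empirical measures [GS15]. The other is the passage from nonlocal to local energies, which goes back to [AB, BBM, P] and was adapted to this setting in [GS16, GS18].

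The transport estimate is known to be avoidable. For graph cuts, Müller and Penrose [MP] replaced it by counting points in cells of intermediate size. Caroccia, Chambolle and Slepčev [CCS] use such counts to build auxiliary densities and transport maps from them to the sample. They point out that this gives the range $n\varepsilon_n^d/\log n\to\infty$ for Dirichlet energies too, so we do not claim this range as new. The more recent treatments [AABPT, BS, MvG] of related point-cloud energies also work with transport maps.

The shortest complete route to the Osting–Reeb theorem that I know combines these works. It needs:

1. concentration of cell counts;
2. the nonlocal-to-local limit, with compactness;
3. transport maps to the sample, and the description of $TL^2$ convergence through them;
4. a lower energy comparison for arbitrary sequences, and a separate upper comparison for Lipschitz maps;
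5. density of constrained Lipschitz maps, and a diagonal argument;
6. a restriction lemma in $TL^2$, to pass the Dirichlet condition to the limit [OR, Appendix A].

For item 5, [OR] invokes the density of Lipschitz functions in $H^1_0$. The approximants must also take values in the nonconvex set $\Sigma_k$, which requires a further argument.

### 1.3 What is new

We replace items 3–6 by one elementary statement, Lemma 2. It is symmetric in $\nu$ and $\nu_n$, and its two directions lead to (a) and (b). Items 1 and 2 are proved in full, as Lemmas 1 and 3.

Since nothing is approximated by smooth maps, the target may be any closed set containing $0$. In this generality the density of Lipschitz maps can fail, as it does in $H^1(B^3;S^2)$ [SU].

Lemma 1 is the counting argument of [MP], with cells adapted to $U$. Lemma 3 is a known type of result, and its mollification step follows [AB, BBM]. Lemma 2 has two antecedents: discretization by cell averages [BIK], which does not preserve a nonconvex target, and the choice of a good lattice by averaging over translations [G]. I have not seen Lemma 2 itself in the literature.

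Besides basic measure theory and Hilbert space theory, we use the following textbook facts. For the last three, see [AF].

* **Chernoff's bound.** If $X$ is binomial with mean $\lambda$ and $0<t<1$, then $\mathbb P(|X-\lambda|\ge t\lambda)\le2e^{-t^2\lambda/3}$.
* **Cones.** A bounded Lipschitz domain satisfies uniform interior and exterior cone conditions.
* **Rellich's theorem.** On a bounded Lipschitz domain, the embedding $H^1\subset L^2$ is compact.
* **Zero extension.** Since $U$ is Lipschitz, $H^1_0(U)$ consists of the maps in $H^1(\mathbb R^d)$ that vanish almost everywhere outside $U$.

## 2. Proof

Write $\varepsilon=\varepsilon_n$ and set
$$\gamma=\gamma_n=\Big(\varepsilon+\frac{\log n}{n\varepsilon^d}\Big)^{1/(d+3)} .$$
This choice ensures that
$$\gamma\to0,\qquad \frac{\gamma^d}{\varepsilon}\to\infty,\qquad \frac{n\gamma^2(\gamma\varepsilon)^d}{\log n}\to\infty.\tag{2}$$
Throughout, $n$ is large, and $c,C$ denote positive constants independent of $n$.

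Fix $r>0$ with $\eta(2r)>0$, and put $\eta(t)=\eta(0)$ for $t<0$. For a measure $\alpha$ on $\Omega$ and a shift $s\in\mathbb R$, define
$$F^s_\alpha(f)=\frac1{\varepsilon^{d+2}}\iint\eta\Big(\frac{|x-y|}\varepsilon+s\Big)|f(x)-f(y)|^2\,d\alpha(x)\,d\alpha(y).$$
Thus $E_n=F^0_{\nu_n}$. From now on, **$(\alpha,\beta)$ stands for either of the pairs $(\nu_n,\nu)$ and $(\nu,\nu_n)$.**

### 2.1 Cells

**Lemma 1.** *Almost surely, for all large $n$, there is a finite Borel partition of $\Omega$ into cells $Q$, each contained in $U$ or in $\Omega\setminus U$, such that for both choices of $(\alpha,\beta)$,*
$$\operatorname{diam}Q\le\tfrac12\gamma\varepsilon,\qquad \alpha(Q)\ge c(\gamma\varepsilon)^d,\qquad \alpha(Q)\ge(1-\gamma)\beta(Q).\tag{3}$$

*Proof.* Let $A$ be $U$ or $\Omega\setminus U$. The cone conditions give $|A\cap B(x,t)|\ge ct^d$ for all $x\in A$ and all small $t$. For $A=\Omega\setminus U$, we use here that a small ball either lies in $\Omega$ or misses $U$.

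Put $h=\gamma\varepsilon/4$ and choose a maximal $h$-separated set of centres in $A$. Assign each point of $A$ to its nearest centre, breaking ties in a fixed order. The cell of a centre $p$ lies in $B(p,h)$ and contains $A\cap B(p,h/2)$. Hence $\operatorname{diam}Q\le\gamma\varepsilon/2$ and $\nu(Q)\ge c(\gamma\varepsilon)^d$. By (2), there are at most $n$ cells.

The cells do not depend on the sample, so Chernoff's bound gives
$$\mathbb P\big(|\nu_n(Q)-\nu(Q)|\ge\gamma\nu(Q)\text{ for some }Q\big)\le 2n\exp\big(-cn\gamma^2(\gamma\varepsilon)^d\big).$$
This is summable by (2). By Borel–Cantelli, almost surely $1-\gamma\le\nu_n(Q)/\nu(Q)\le1+\gamma$ for all large $n$ and all $Q$. This implies (3). ∎

Fix a sample for which Lemma 1 holds. We use no other property of the sample.

### 2.2 One point per cell

**Lemma 2.** *For all large $n$, every $s\le0$ and every $f\in\mathcal A\cap L^2(\alpha)$, there is $g\in\mathcal A$, constant on each cell, such that*
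$$(1-\gamma)^2F_\beta^{s+\gamma}(g)+\frac1\varepsilon\|f-g\|_\alpha^2\le F_\alpha^s(f).\tag{4}$$
*Moreover, if $f$ and $s$ depend on $n$, and $\|f\|_\alpha$ and $F^s_\alpha(f)$ stay bounded, then $\|g\|_\beta$ stays bounded and $\mathsf d\big((\alpha,f),(\beta,g)\big)\to0$.*

*Proof.* Choose independent points $y_Q\in Q$ with laws $\alpha_Q=\alpha|_Q/\alpha(Q)$. Set $g=f(y_Q)$ on $Q$, and $g=0$ outside $\Omega$. Then $g$ takes values in $\Sigma$ and vanishes on the cells outside $U$, so $g\in\mathcal A$.

For cells $Q,R$, put
$$S_{QR}=\iint_{Q\times R}|f(x)-f(y)|^2\,d\alpha\,d\alpha,\qquad w_{QR}=\frac1{\varepsilon^{d+2}}\inf_{(x,y)\in Q\times R}\eta\Big(\frac{|x-y|}\varepsilon+s\Big).$$
Clearly $\sum_{Q,R}w_{QR}S_{QR}\le F_\alpha^s(f)$. In expectation, the terms with $Q\ne R$ will bound the first term of (4), and those with $Q=R$ the second.

On $Q\times R$, the quantity $|x-y|/\varepsilon$ varies by at most $\gamma$. Since $\eta$ is nonincreasing, the kernel of $F_\beta^{s+\gamma}$ is at most $w_{QR}$ there. Pairs of points in the same cell contribute nothing to $F_\beta^{s+\gamma}(g)$. So independence and (3) give
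$$(1-\gamma)^2\,\mathbb E F_\beta^{s+\gamma}(g)\le(1-\gamma)^2\sum_{Q\ne R}w_{QR}\,\beta(Q)\beta(R)\frac{S_{QR}}{\alpha(Q)\alpha(R)}\le\sum_{Q\ne R}w_{QR}S_{QR}.$$
By (3) and (2), we have $w_{QQ}\,\alpha(Q)\ge c\,\eta(2r)\gamma^d/\varepsilon^2\ge1/\varepsilon$ for large $n$. Therefore
$$\frac1\varepsilon\,\mathbb E\|f-g\|_\alpha^2=\frac1\varepsilon\sum_Q\frac{S_{QQ}}{\alpha(Q)}\le\sum_Qw_{QQ}S_{QQ}.$$
Adding the two bounds shows that (4) holds in expectation. Hence it holds for some choice of the points $y_Q$.

For the last assertion, (4) gives $\|f-g\|_\alpha\to0$. So $\|g\|_\alpha$ is bounded, and so is $\|g\|_\beta^2\le(1-\gamma)^{-1}\|g\|_\alpha^2$. By (3), the measure
$$\alpha'=\sum_Q\big(\alpha(Q)-(1-\gamma)\beta(Q)\big)\alpha_Q$$
satisfies $0\le\alpha'\le2\gamma\alpha$, and its mass is $\gamma$. Thus
$$\pi=(1-\gamma)\sum_Q\alpha_Q\otimes\beta|_Q+\alpha'\otimes\beta$$
is a coupling of $\alpha$ and $\beta$. Its first part pairs points of the same cell, where $g$ is constant. Hence
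$$\mathsf d\big((\alpha,g),(\beta,g)\big)^2\le(\gamma\varepsilon)^2+\gamma\big((\operatorname{diam}\Omega)^2+4\|g\|_\alpha^2+2\|g\|_\beta^2\big)\to0 .$$
We conclude by (1) and the triangle inequality. ∎

### 2.3 Difference quotients

**Lemma 3.**

**(a)** *Let $v_n\in\mathcal A$ be given for infinitely many $n$, with $\|v_n\|_\nu$ and $F_\nu^\gamma(v_n)$ bounded. Then, along a subsequence, $v_n\to u$ in $L^2(\mathbb R^d)$ for some $u\in\mathcal A\cap H^1_0(U)$, and $\sigma E(u)\le\liminf F^\gamma_\nu(v_n)$.*

**(b)** *If $u\in H^1_0(U)$, then $F_\nu^{-\gamma}(u)\to\sigma E(u)$.*

*Proof.* Extend $\rho$ by zero. Write $D_zv(x)=(v(x+\varepsilon z)-v(x))/\varepsilon$ and $\partial_zu=\sum_i z_i\partial_iu$. Put
$$J_n(v,z)=\int|D_zv(x)|^2\rho(x)\rho(x+\varepsilon z)\,dx,\qquad J(u,z)=\int_U|\partial_zu|^2\rho^2\,dx .$$
The substitution $y=x+\varepsilon z$ and the identity $\int\eta(|z|)z_iz_j\,dz=\sigma\delta_{ij}$ give
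$$F_\nu^s(v)=\int\eta(|z|+s)\,J_n(v,z)\,dz,\qquad \sigma E(u)=\int\eta(|z|)\,J(u,z)\,dz.\tag{5}$$
Since $\eta$ is monotone, $\eta(|z|\pm\gamma)\to\eta(|z|)$ for almost every $z$.

*(a), compactness.* Let $|z|<r$. If $D_zv_n(x)\ne0$, then one of $x$ and $x+\varepsilon z$ lies in $U$, so both lie in $\Omega$. Thus (5) gives
$$\int_{B(0,r)}\|D_zv_n\|_{L^2(\mathbb R^d)}^2\,dz\le\frac{F_\nu^\gamma(v_n)}{m^2\eta(2r)}\le C.\tag{6}$$
Fix a scalar function $\varphi\in C_c^\infty(B(0,r))$ with integral $1$, and let $\tilde v_n(x)=\int\varphi(z)v_n(x+\varepsilon z)\,dz$. Since $\int\partial_i\varphi=0$,
$$\tilde v_n-v_n=\varepsilon\int\varphi(z)\,D_zv_n\,dz,\qquad \partial_i\tilde v_n=-\int\partial_i\varphi(z)\,D_zv_n\,dz.\tag{7}$$
By (6) and Cauchy–Schwarz, $\|\tilde v_n-v_n\|_{L^2}\le C\varepsilon$ and $\tilde v_n$ is bounded in $H^1(\mathbb R^d)$. The supports lie in a fixed ball. By Rellich's theorem, along a subsequence, $\tilde v_n$ and hence $v_n$ converge in $L^2$ and almost everywhere to some $u\in H^1(\mathbb R^d)$. Almost everywhere, this limit takes values in the closed set $\Sigma$ and vanishes outside $U$. So $u\in\mathcal A\cap H_0^1(U)$.

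*(a), lower bound.* Fix $z$. For every test function $\psi$,
$$\int D_zv_n\cdot\psi=\int v_n\cdot D_{-z}\psi\ \longrightarrow\ -\int u\cdot\partial_z\psi .$$
So any subsequence of $D_zv_n$ that is bounded in $L^2(U,\rho^2dx)$ converges weakly there to $\partial_zu$. Also $\rho(x+\varepsilon z)/\rho(x)\to1$ uniformly on $U$, because $\overline U\subset\Omega$. Weak lower semicontinuity of the norm gives
$$\liminf J_n(v_n,z)\ge\liminf\int_U|D_zv_n|^2\rho^2\,dx\ge J(u,z).$$
Now apply Fatou's lemma in (5).

*(b).* Since $u\in H^1(\mathbb R^d)$, we have $D_zu=\int_0^1\partial_zu(\cdot+t\varepsilon z)\,dt$. Hence $D_zu\to\partial_zu$ in $L^2$ and $\|D_zu\|_{L^2}\le|z|\,\|\nabla u\|_{L^2}$. The weights $\rho(x)\rho(x+\varepsilon z)$ are bounded and converge pointwise to $\rho(x)^2$. It follows that $J_n(u,z)\to J(u,z)$ and $J_n(u,z)\le C|z|^2$.

For $s=-\gamma$, the first integrand in (5) is therefore at most $C\eta(|z|-1)|z|^2$. This function is integrable, because $\eta$ is bounded and $\eta(|z|-1)\le\eta(|z|/2)$ for $|z|\ge2$. Dominated convergence finishes the proof. ∎

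### 2.4 Proof of the Theorem

**(a)** Apply Lemma 2 with $(\alpha,\beta)=(\nu_n,\nu)$, $s=0$ and $f=u_n$. We obtain $v_n\in\mathcal A$, bounded in $L^2(\nu)$, with
$$(1-\gamma)^2F_\nu^\gamma(v_n)\le E_n(u_n),\qquad \mathsf d\big((\nu_n,u_n),(\nu,v_n)\big)\to0 .$$
Lemma 3(a) and (1) give the claim.

**(b)** By Lemma 3(b), $F_\nu^{-\gamma}(u)\to\sigma E(u)<\infty$. Apply Lemma 2 with $(\alpha,\beta)=(\nu,\nu_n)$, $s=-\gamma$ and $f=u$. We obtain $u_n\in\mathcal A$ with
$$(1-\gamma)^2E_n(u_n)\le F_\nu^{-\gamma}(u),\qquad \mathsf d\big((\nu,u),(\nu_n,u_n)\big)\to0 ,$$
as required.

**Consequences.** Precompactness follows from (a). The limsup inequality is (b) where $E$ is finite, and is trivial elsewhere.

For the liminf inequality, let $(\mu_n,f_n)\to(\mu,f)$ with $L=\liminf E_n(\mu_n,f_n)<\infty$. Pass to a subsequence along which the energies are finite and tend to $L$. Then $\mu_n=\nu_n$ and $f_n\in\mathcal A$, and the norms are bounded by (1). By (a) and uniqueness of limits, $\sigma E(\mu,f)\le L$. ∎

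## 3. Two complements

### 3.1 Ground states

Let $\Sigma=\Sigma_k$. A *ground state* minimizes the energy among admissible maps whose $k$ components all have norm one.

**Corollary.** *Almost surely, every sequence $u_n$ of discrete ground states is precompact in $TL^2$, and its limit points are continuum ground states.*

*Proof.* The second inequality in (1) also holds for each component, so component norms pass to $TL^2$ limits. Let $v$ be any continuum competitor, and take its recovery sequence from (b). Dividing each component by its norm preserves $\mathcal A$ and changes the energy by a factor $1+o(1)$. Hence $\limsup E_n(u_n)\le\sigma E(v)$. Now apply (a). ∎

The Hausdorff convergence of supports, stated in [OR, Corollary 1] for uniform $\rho$, is a separate assertion that we do not address.

### 3.2 No auxiliary domain

The same proof gives the Zaremba version, [OR, Theorem 2].

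**Proposition.** *The Theorem also holds for $U=\Omega$, with $H^1(\Omega)$ in place of $H^1_0(U)$.*

*Proof.* Lemmas 1 and 2 and Section 2.4 are unchanged. In Lemma 3(b), replace $u$ by any extension in $H^1(\mathbb R^d)$, which exists since $\Omega$ is Lipschitz [AF]. This does not change $J_n(u,z)$, because $\rho=0$ outside $\Omega$. In the lower bound of Lemma 3(a), argue on an open set $K\Subset\Omega$ in place of $U$, and then let $K$ increase to $\Omega$.

It remains to prove compactness in Lemma 3(a). Since $\Omega$ is Lipschitz, there are finitely many open sets $O_j$ covering $\overline\Omega$, and open balls $B_j\subset B(0,r)$, such that $(O_j\cap\Omega)+\varepsilon B_j\subset\Omega$ for all small $\varepsilon$. As in (6),
$$\int_{B_j}\|D_zv_n\|^2_{L^2(O_j\cap\Omega)}\,dz\le C .$$
Define $\tilde v_{n,j}$ as before, with $\varphi$ supported in $B_j$. By (7), it is bounded in $H^1(O_j\cap\Omega)$ and lies within $C\varepsilon$ of $v_n$ in $L^2(O_j\cap\Omega)$.

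Let $(\chi_j)$ be a smooth partition of unity on $\overline\Omega$ subordinate to $(O_j)$. Then $\sum_j\chi_j\tilde v_{n,j}$ is bounded in $H^1(\Omega)$ and lies within $C\varepsilon$ of $v_n$ in $L^2(\Omega)$. Rellich's theorem applies as before. ∎
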